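# A short proof of Niemiec's duality theorem for subhomogeneous C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved that subhomogeneous C\*-algebras are dual to proper m-towers of finite height. We give a short, self-contained proof of the full theorem. The hard step is to show that every continuous compatible function on the finite-dimensional representations comes from the algebra. We obtain it by applying one positive functional to one inequality found by compactness. No Stone–Weierstrass theorem for C\*-algebras is quoted, and this step uses no stratification or induction on dimension.

## 1. The theorem

Let $M_n$ be the algebra of complex $n\times n$ matrices and $\mathcal U_n$ its unitary group. A C\*-algebra is *subhomogeneous* if the dimensions of its irreducible representations have a finite upper bound.

Consider a topological disjoint union $\mathfrak T=\bigsqcup_{n\ge1}\mathfrak T_n$ of compact Hausdorff spaces, and write $d(t)=n$ for $t\in\mathfrak T_n$. Suppose that $\mathcal U_n$ acts continuously on $\mathfrak T_n$, with scalars acting trivially. Suppose also that $\oplus$ is an associative operation, given by continuous injections $\mathfrak T_k\times\mathfrak T_l\to\mathfrak T_{k+l}$, such that

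$$(U\oplus V).(s\oplus t)=U.s\oplus V.t,\qquad \begin{pmatrix}0&I_{d(t)}\\ I_{d(s)}&0\end{pmatrix}.(s\oplus t)=t\oplus s. \tag{1}$$

Write $s\equiv t$ if $s$ and $t$ lie in the same orbit, and $s\preccurlyeq t$ if $t\equiv s$ or $t\equiv s\oplus r$ for some $r$. Write $s\perp t$ if no $r$ satisfies both $r\preccurlyeq s$ and $r\preccurlyeq t$. A point is *irreducible* if it is not equivalent to a sum of two points. Let $k\odot t$ be the sum of $k$ copies of $t$, and $\operatorname{stab}(t)$ the stabilizer of $t$. Then $\mathfrak T$ is a *proper m-tower* if:

- **(m1)** $r\perp s$ and $r\perp t$ imply $r\perp s\oplus t$.
- **(m2)** $r\oplus s\equiv r\oplus t$ implies $s\equiv t$.
- **(m3)** If $s\perp t$, then $\operatorname{stab}(s\oplus t)=\operatorname{stab}(s)\oplus\operatorname{stab}(t)$.
- **(m4)** If $p$ is irreducible, then $\operatorname{stab}(k\odot p)=\{I_{d(p)}\otimes V:V\in\mathcal U_k\}$, where $I\otimes V$ is the block matrix $[v_{ij}I]$.

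This is the definition in [9]. Its closed-embedding condition and property $(\sigma)$ are automatic because the levels are compact. By (1) and (m4), a point is irreducible exactly when its stabilizer consists of scalars. The *height* of $\mathfrak T$ is the supremum of $d(p)$ over irreducible $p$. A *morphism* is a continuous map preserving $d$, $\oplus$ and the actions.

A function $f$ on $\mathfrak T$ is *compatible* if

$$f(t)\in M_{d(t)},\qquad f(U.t)=Uf(t)U^*,\qquad f(s\oplus t)=f(s)\oplus f(t).$$

The bounded continuous compatible functions form a unital C\*-algebra $C^*(\mathfrak T)$. Put $\pi_t(f)=f(t)$. A *pointed* tower has a distinguished point $\theta\in\mathfrak T_1$, and $C^*(\mathfrak T,\theta)=\ker\pi_\theta$.

For a C\*-algebra $A$, let $\mathfrak Z_n(A)$ be the space of all \*-homomorphisms $A\to M_n$, with the topology of pointwise convergence. Their disjoint union $\mathfrak Z(A)$ carries direct sums and unitary conjugation. Let $\theta_A$ be the zero map in $\mathfrak Z_1(A)$. For unital $A$, let $\mathfrak X(A)$ consist of the unital members of $\mathfrak Z(A)$. Put $\hat a(\pi)=\pi(a)$.

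**Theorem 1** (Niemiec [9, Theorems 1.1 and 1.2, and §5]). *Let $A$ be a subhomogeneous C\*-algebra, and let $\mathfrak S,\mathfrak T$ be proper m-towers of finite height.*

**(a)** *If $A$ is unital, then $\mathfrak X(A)$ is a proper m-tower of finite height, and $a\mapsto\hat a$ is a \*-isomorphism of $A$ onto $C^*(\mathfrak X(A))$.*

**(b)** *The algebra $C^*(\mathfrak T)$ is subhomogeneous, and $t\mapsto\pi_t$ is an isomorphism of $\mathfrak T$ onto $\mathfrak X(C^*(\mathfrak T))$. In particular, every unital finite-dimensional representation is $\pi_t$ for exactly one $t$.*

**(c)** *For $A$ with or without unit, $(\mathfrak Z(A),\theta_A)$ is a proper pointed m-tower of finite height, and $a\mapsto\hat a$ is a \*-isomorphism onto $C^*(\mathfrak Z(A),\theta_A)$. For $\theta\in\mathfrak T_1$, the algebra $B=C^*(\mathfrak T,\theta)$ is subhomogeneous, and $t\mapsto\pi_t|_B$ is an isomorphism of $(\mathfrak T,\theta)$ onto $(\mathfrak Z(B),\theta_B)$.*

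**(d)** *The unital \*-homomorphisms $C^*(\mathfrak T)\to C^*(\mathfrak S)$ are exactly the maps $f\mapsto f\circ\varphi$, where $\varphi:\mathfrak S\to\mathfrak T$ is a uniquely determined morphism. The same holds for pointed towers, point-preserving morphisms and arbitrary \*-homomorphisms.*

The zero algebra corresponds to the empty tower in (a) and (b). We ignore this trivial case.

## 2. Earlier work and what is new

The homogeneous case goes back to Fell [5] and to Tomiyama and Takesaki [13]. The only complete proof of Theorem 1 that I know in the literature is Niemiec's. It divides the closure of the set of irreducible points into Borel strata. It applies an operator-valued Stone–Weierstrass theorem [10] on compact pieces of the strata. It then assembles the pieces with a closure theorem derived from his theory of vector measures [11]. Part (b) also uses an extension theorem, proved through five lemmas, and a classification of ideals.

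One can shorten that argument by quoting Kaplansky's Stone–Weierstrass theorem for type I algebras ([7], [4, §11.1]). Another option is Fell's two-point theorem [5, Theorem 1.4], which rests on Glimm's theorem [6]. Either citation moves the difficulty into the structure theory behind the quoted result. Takesaki–Bichteler duality [12, 2, 15] does not apply directly. It needs a Hilbert space containing every cyclic representation, and that space is infinite-dimensional already for $C[0,1]$.

**What is new is the proof.**

- The analytic core is Proposition 2. Its statement is a matrix case of Fell's two-point theorem. We prove it directly, treating reducible and irreducible points alike. The argument needs no strata, ideals, composition series or pure states, and it gives (a) in a few lines.
- For (b) we keep Niemiec's ingredients of unique decomposition, Tietze extension and Haar averaging. A normal form reduces them to two short lemmas. Subtowers, semitowers and the classification of ideals are not needed.

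Several classical ideas enter Proposition 2. Step 1 is a compactness estimate in the style of Korovkin [8]. The functional in Step 2 is the relatively independent joining of ergodic theory (see [1]). Its positivity expresses the complete positivity of Umegaki's conditional expectation [14], which we prove directly. Passing to annihilating measures in Step 4 is as in de Branges [3].

We assume the Hahn–Banach, Riesz, Tychonoff and Tietze theorems, Haar measure, and basic C\*-algebra theory. The latter means functional calculus, Schur's lemma, unique decomposition of finite-dimensional representations, and the following textbook facts.

- **(F1)** Irreducible representations separate points, and \*-homomorphisms have closed range.
- **(F2)** An irreducible representation of a C\*-subalgebra is equivalent to a subrepresentation of the restriction of an irreducible representation of the whole algebra [4, 2.10.2].
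- **(F3)** For compact $K$, every irreducible representation of $C(K,M_n)$ is equivalent to a point evaluation.

Facts (F2) and (F3) are not used for (a).

## 3. Functions that preserve intertwiners

**Proposition 2.** *Let $K$ be a compact Hausdorff space and $A\subset C(K,M_n)$ a closed \*-subalgebra containing $1$. Let $f\in C(K,M_n)$ be self-adjoint. Suppose that for all $x,y\in K$ and $T\in M_n$,*

$$a(x)T=Ta(y)\ \text{ for all }a\in A\quad\Longrightarrow\quad f(x)T=Tf(y). \tag{2}$$

*Then $f\in A$.*

*Proof.* Make $M_n$ a Hilbert space with $|T|^2=\operatorname{tr}(T^*T)$, where $\operatorname{tr}$ is the normalized trace. For bounded Borel functions $b,c:K\to M_n$, define a function $b\otimes c$ on $K\times K$, with values in the operators on this Hilbert space, by

$$(b\otimes c)(x,y)\,T=b(x)\,T\,c(y).$$

Its matrix entries are the products $b_{ij}(x)c_{kl}(y)$. So the span $Q$ of these functions is the algebraic tensor product of the space of bounded Borel functions $K\to M_n$ with itself. It is a \*-algebra, with

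$$(b\otimes c)(b'\otimes c')=bb'\otimes c'c,\qquad (b\otimes c)^*=b^*\otimes c^*.$$

Put $\delta(b)=b\otimes1-1\otimes b$, so that $\delta(b)(x,y)T=b(x)T-Tb(y)$.

**Step 1: an inequality.** Fix $\varepsilon>0$. For every $(x,y,T)$ with $|T|=1$, there is a self-adjoint $a\in A$ with

$$|\delta(f)(x,y)T|^2<\varepsilon+|\delta(a)(x,y)T|^2 .$$

Indeed, if the left side is zero, take $a=0$. Otherwise (2) gives an $a$ with $\delta(a)(x,y)T\ne0$, and a large multiple of its real or imaginary part works.

The strict inequality persists near $(x,y,T)$, and these triples form a compact space. Hence there are self-adjoint $a_1,\dots,a_k\in A$ such that

$$\varepsilon 1+\sum_{i=1}^k\delta(a_i)^2-\delta(f)^2\ \ge\ 0\quad\text{at every point of }K\times K. \tag{3}$$

**Step 2: a positive functional.** Let $\mu$ be a Borel probability measure on $K$, and put $\tau(b)=\int\operatorname{tr}b\,d\mu$. Let $H=L^2(\mu;M_n)$, with $\|b\|_2^2=\tau(b^*b)$. Let $E$ be the orthogonal projection onto the closure of $A$ in $H$. Define a linear functional on $Q$ by

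$$\omega(b\otimes c)=\tau\big(E(b)\,c\big).$$

Since $E1=1$ and $E$ is self-adjoint, we have $\omega(1)=1$ and $\tau\circ E=\tau$. For self-adjoint $b$ we have $\delta(b)^2=b^2\otimes1-2\,b\otimes b+1\otimes b^2$. Therefore

$$\omega\big(\delta(b)^2\big)=2\|b\|_2^2-2\|Eb\|_2^2=2\|b-Eb\|_2^2. \tag{4}$$

We claim that $\omega(z^*z)\ge0$ for every $z=\sum_{i=1}^r b_i\otimes c_i$ in $Q$.

The block matrix $G=[b_i^*b_j]$ is pointwise positive. The matrix $G'=[E(b_i^*b_j)]$ is the point nearest to $G$ in the $L^2$-closure of $M_r(A)$. Replacing $h\in M_r(A)$ by its real part does not increase its distance to $G$. Nor does replacing a self-adjoint $h=h_+-h_-$ by $h_+\in M_r(A)$, because pointwise

$$|G-h|^2=|G-h_+|^2+|h_-|^2+2\operatorname{tr}(Gh_-)\ \ge\ |G-h_+|^2 .$$

So there is a distance-minimizing sequence of positive elements of $M_r(A)$. It converges to $G'$ in $L^2$, and hence $G'\ge0$ almost everywhere. This proves the claim:

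$$\omega(z^*z)=\sum_{i,j}\tau\big(E(b_i^*b_j)\,c_jc_i^*\big)=\tau\Big(\sum_{i,j}c_i^*\,E(b_i^*b_j)\,c_j\Big)\ge0 .$$

**Step 3: apply the functional to the inequality.** The square root of the left side of (3) need not lie in $Q$, so we first pass to step functions.

Given $\eta>0$, partition $K$ into finitely many nonempty Borel cells on which $f,a_1,\dots,a_k$ all oscillate by at most $\eta$. Choose one point in each cell. Let $f',a_1',\dots,a_k'$ be the step functions that take, on each cell, the values of the original functions at that point.

Inequality (3) still holds for the primed functions. Its left side is now constant on products of cells, and so is its positive square root. Every such function lies in $Q$, since the maps $T\mapsto bTc$ with $b,c\in M_n$ span all operators on $M_n$. Step 2 and the identities $Ea_i=a_i$ give

$$2\|f'-Ef'\|_2^2\ \le\ \varepsilon+2\sum_{i=1}^k\|a_i'-Ea_i'\|_2^2\ \le\ \varepsilon+2k\eta^2 .$$

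Letting $\eta\to0$ yields $2\|f-Ef\|_2^2\le\varepsilon$. Since $\varepsilon$ was arbitrary, $f$ lies in the $L^2(\mu)$-closure of $A$. This holds for every $\mu$.

**Step 4: Hahn–Banach.** Let $\lambda$ be a nonzero bounded linear functional on $C(K,M_n)$ that vanishes on $A$. By the Riesz theorem, $\lambda(b)=\sum_{i,j}\int b_{ij}\,d\nu_{ij}$ for some complex measures $\nu_{ij}$. Let $\mu$ be the probability measure proportional to $\sum_{i,j}|\nu_{ij}|$. By Cauchy–Schwarz, $\lambda$ is continuous for the $L^2(\mu)$-norm, so Step 3 gives $\lambda(f)=0$. By the Hahn–Banach theorem, $f\in A$. ∎

## 4. Proof of Theorem 1(a)

In any proper m-tower, induction on $d$ shows that every point is equivalent to a sum of irreducible points. If the height is at most $N$ and $m=N!$, then each irreducible $p$ has the multiple $(m/d(p))\odot p$ in $\mathfrak T_m$. Consequently:

> **(R)** A compatible function is determined by its restriction to $\mathfrak T_m$, and has the same supremum norm as that restriction.

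Let $A$ be unital, with irreducible representations of dimension at most $N$. The space $\mathfrak X_n(A)$ is closed in $\prod_{a\in A}\{T\in M_n:\|T\|\le\|a\|\}$, so it is compact Hausdorff. The conditions on $\oplus$ and on the actions, including (1), are immediate.

The irreducible points are the irreducible representations, and $\perp$ means having no common irreducible constituent. So (m1) and (m2) follow from uniqueness of multiplicities, and (m3) and (m4) follow from Schur's lemma. Thus $\mathfrak X(A)$ is a proper m-tower of height at most $N$. By (F1), the \*-homomorphism $a\mapsto\hat a$ is injective.

For surjectivity, it suffices to consider a self-adjoint $f\in C^*(\mathfrak X(A))$. Put $m=N!$ and $K=\mathfrak X_m(A)$. By (F1), the functions $\hat a|_K$ form a closed unital \*-subalgebra of $C(K,M_m)$.

We check (2). Suppose that $\pi,\rho\in K$ and $\pi(a)T=T\rho(a)$ for all $a$. Then

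$$\begin{pmatrix}0&T\\0&0\end{pmatrix}$$

lies in the commutant of $(\pi\oplus\rho)(A)$. This commutant is spanned by its unitaries. Each of them fixes the point $\pi\oplus\rho$, so it commutes with $f(\pi\oplus\rho)=f(\pi)\oplus f(\rho)$. Hence $f(\pi)T=Tf(\rho)$.

Proposition 2 gives $a\in A$ with $\hat a=f$ on $K$. By (R), $\hat a=f$ everywhere. ∎

## 5. Proof of Theorem 1(b)

Choose a set $P$ containing exactly one point from each irreducible orbit of $\mathfrak T$, and order it totally. A *normal word* is a sum $w=p_1\oplus\dots\oplus p_k$ with $p_1\le\dots\le p_k$ in $P$.

Group equal terms to write $w=\bigoplus_i k_i\odot q_i$ with distinct $q_i$. By (m1) and the symmetry of $\perp$, each group is disjoint from the sum of the later groups. So (m3) and (m4) give

$$\operatorname{stab}(w)=\Big\{\bigoplus_i I_{d(q_i)}\otimes V_i:\ V_i\in\mathcal U_{k_i}\Big\}. \tag{5}$$

**Lemma 3.** *Every point is equivalent to a normal word, whose list of terms is unique. Every family of matrices $F_p\in M_{d(p)}$, $p\in P$, defines a compatible function, possibly discontinuous, by*

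$$F\big(U.(p_1\oplus\dots\oplus p_k)\big)=U(F_{p_1}\oplus\dots\oplus F_{p_k})U^*\qquad(p_i\in P). \tag{6}$$

*Proof.* By (1), two adjacent summands are exchanged by the corresponding block permutation matrix. So any reordering of summands is implemented by the same matrix that reorders the blocks of a block-diagonal matrix. In particular, every point is equivalent to a normal word.

Suppose that $p_1\oplus\dots\oplus p_k\equiv p_1'\oplus\dots\oplus p_l'$, both words being normal. Each $p_i$ occurs among the $p'_j$. Otherwise (m1) would make $p_i$ disjoint from a point of which it is a summand. The same holds with the two words exchanged, so their least terms $p_1$ and $p_1'$ agree. If $k=1$ or $l=1$, degrees force $k=l=1$. Otherwise cancel $p_1$ by (m2) and use induction. This proves uniqueness.

Use (6), for normal words only, as the definition of $F$. A point determines its word $w$, and determines $U$ up to right multiplication by $\operatorname{stab}(w)$. By (5), this group commutes with $F_{p_1}\oplus\dots\oplus F_{p_k}$. So $F$ is well defined and equivariant.

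The remark on reordering now gives (6) for words in any order. Concatenating words and using (1) gives $F(s\oplus t)=F(s)\oplus F(t)$. ∎

**Lemma 4.** *If $P_0\subset P$ is finite and $F_p\in M_{d(p)}$ is given for each $p\in P_0$, then some $F\in C^*(\mathfrak T)$ takes these values.*

*Proof.* We choose the remaining matrices $F_p$ degree by degree, so that the function (6) is continuous. Suppose that they have been chosen for $d(p)<n$, and that $F$ is continuous on $\mathfrak T_k$ for all $k<n$.

Let $L\subset\mathfrak T_n$ consist of the reducible points and the orbits of the points of $P_0\cap\mathfrak T_n$. The set $L$ is invariant, and $F$ is already determined on it. It is the image of a finite disjoint union of compact spaces under the maps

$$\mathcal U_n\times\mathfrak T_k\times\mathfrak T_{n-k}\ni(U,s,t)\mapsto U.(s\oplus t)\qquad(0<k<n),$$

$$\mathcal U_n\ni U\mapsto U.p\qquad(p\in P_0\cap\mathfrak T_n).$$

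The composites of $F$ with these maps are $U(F(s)\oplus F(t))U^*$ and $UF_pU^*$, which are continuous. A continuous surjection from a compact space onto a Hausdorff space is a quotient map. So $L$ is closed and $F|_L$ is continuous.

Extend $F|_L$ to a continuous $g:\mathfrak T_n\to M_n$ by Tietze's theorem, and average over normalized Haar measure:

$$h(t)=\int_{\mathcal U_n}U^*g(U.t)\,U\,dU .$$

The function $h$ is continuous and equivariant, and equals $F$ on $L$. Set $F_p=h(p)$ for $p\in P\cap\mathfrak T_n$. This respects the prescribed values. By equivariance, $F=h$ on every irreducible orbit of degree $n$, and hence on all of $\mathfrak T_n$. This completes the induction. The resulting function is bounded by (R). ∎

Now put $B=C^*(\mathfrak T)$, let $N$ be the height of $\mathfrak T$, and let $m=N!$. By Lemma 4, the representations $\pi_p$, $p\in P$, are irreducible and pairwise inequivalent. The map $t\mapsto\pi_t$ is continuous and preserves degrees, sums and the actions.

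**Subhomogeneity and surjectivity.** By (R), restriction embeds $B$ in $C(\mathfrak T_m,M_m)$. By (F2) and (F3), every irreducible representation of $B$ is equivalent to a subrepresentation of some $\pi_t$. Since $\pi_t$ is equivalent to a sum of representations $\pi_p$, the given representation is equivalent to some $\pi_p$. So its dimension is at most $N$, and $B$ is subhomogeneous.

It follows that every unital finite-dimensional representation of $B$ has the form

$$U.(\pi_{p_1}\oplus\dots\oplus\pi_{p_k})=\pi_{U.(p_1\oplus\dots\oplus p_k)}.$$

**Injectivity.** Suppose that $\pi_s=\pi_t$. Write $s=U.w$ and $t=V.w'$ with normal words $w$ and $w'$. Then $\pi_w$ and $\pi_{w'}$ are equivalent, so each $\pi_p$ has the same multiplicity in both. Thus $w=w'$, and $V^*U$ commutes with $\pi_w(B)$. By Schur's lemma, $V^*U$ belongs to the group on the right of (5). It therefore fixes $w$, and $s=t$.

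Finally, each continuous bijection $\mathfrak T_n\to\mathfrak X_n(B)$ is a homeomorphism, because both spaces are compact Hausdorff. So $t\mapsto\pi_t$ is an isomorphism of towers. ∎

## 6. Proof of Theorem 1(c) and (d)

**(c)** Let $A^+$ be $A$ with a new unit adjoined, even if $A$ is already unital. It is subhomogeneous exactly when $A$ is. Restriction identifies $\mathfrak X(A^+)$ with $\mathfrak Z(A)$, and sends the character with kernel $A$ to $\theta_A$. Apply (a) to $A^+$. The resulting isomorphism $A^+\to C^*(\mathfrak Z(A))$ carries $A$ onto the functions that vanish at $\theta_A$.

Conversely, $B=C^*(\mathfrak T,\theta)$ is the kernel of the character $\pi_\theta$, so $C^*(\mathfrak T)=B^+$. By (b), $B$ is subhomogeneous and $\mathfrak T\cong\mathfrak X(B^+)=\mathfrak Z(B)$, with $\theta$ going to $\theta_B$.

**(d)** Composition with a morphism clearly defines a unital \*-homomorphism. Conversely, a unital \*-homomorphism $\Phi:C^*(\mathfrak T)\to C^*(\mathfrak S)$ induces the morphism $\pi\mapsto\pi\circ\Phi$ from $\mathfrak X(C^*(\mathfrak S))$ to $\mathfrak X(C^*(\mathfrak T))$. By (b), there is a unique morphism $\varphi:\mathfrak S\to\mathfrak T$ with $\pi_{\varphi(s)}=\pi_s\circ\Phi$ for all $s$. This identity says that $\Phi(f)=f\circ\varphi$. The pointed case is identical, with (c) in place of (b). ∎
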